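\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact statistics of noisy Landau-Zener transitions at arbitrary correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the fluctuations of a Landau-Zener transition in stationary
ergodic classical noise, which need not be fast, weak or Gaussian. We
prove that the survival amplitude $a$ has the moments
$\av{a^n}=e^{-n\Lambda/2}$ for all $n$, where $\Lambda$ depends only on
the mean square coupling and the sweep rate. The survival probability
obeys $\av{\ln P}\ge-\Lambda$. We then determine all distributions of $a$
and of $P$ that noise with a given $\Lambda$ can approach, and obtain the
exact range of the mean and variance of $P$. Combined with perturbation
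theory, the identities give the leading dependence of the variance on the
noise spectrum for every correlation time.
\end{abstract}

\maketitle

\section{Introduction}

The Landau-Zener (LZ) model \cite{LZ} describes two levels whose distance
is swept through zero at a rate $\nu$. If they are coupled by a constant
matrix element $\Delta$, the amplitude to remain in the initial diabatic
state is ($\hbar=1$)
\begin{equation}
a=e^{-\pi\gamma^2},\qquad \gamma=\Delta/\sqrt\nu .
\end{equation}
In a random field $\bm\eta(t)$, the amplitude $a$ and the probabilities
$P=|a|^2$ and $Q=1-P$ change from one sweep to the next.

Kayanuma \cite{Kayanuma} found the average probability for very fast and
very slow noise. Pokrovsky and Sinitsyn combined fast noise with a
regular coupling \cite{PS1} and treated arbitrary spin \cite{PS2}. The
latter work implicitly contains all moments of $P$ in the fast limit.
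Pokrovsky and Scheidl \cite{PSch} calculated the pair correlations of the
Bloch vector for fast Gaussian noise. With $p=e^{-2\pi\gamma^2}$ and
$\Theta=\pi\av{\eta_x^2+\eta_y^2}/\nu$, their result for the fluctuations
is
\begin{equation}
\Var P=\tfrac1{12}\left\{1-3[1-4p(1-p)]e^{-2\Theta}
+2[1-6p(1-p)]e^{-3\Theta}\right\}.
\label{fast}
\end{equation}

Less is known when the correlation time $\tau_{\rm n}$ is finite. Kenmoe
\textit{et al.}\ \cite{Kenmoe} extended the two limiting cases to three
levels. Luo and Raikh \cite{Luo} studied corrections to $\av P$ near the
slow limit. Malla, Mishchenko and Raikh \cite{Malla} obtained $\av P$ for
any $\tau_{\rm n}$, assuming weak noise and $\gamma\gg1$. Distributions
of $P$ have been computed for particular noise models \cite{Avishai,Cao}.
We know of no earlier exact result on the fluctuations that holds for all
correlation times and noise strengths.

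Here we derive such results by continuing the \emph{time of the crossing}
to complex values. The method has several antecedents. Analyticity in
this variable is familiar from the Zakharov-Shabat scattering problem,
and our inequality for $\ln P$ is an ergodic counterpart of its trace
formula \cite{ZS}. Without noise, an imaginary crossing time describes a
decaying level, which is known to leave $P$ unchanged \cite{Akulin}. Our
formula for the first moment $\av a$ is a classical analogue of the
Brundobler-Elser formula \cite{BE} and of the exact result for an
oscillator bath at zero temperature \cite{Wubs}. Those works concern a
single amplitude or probability. We characterize the whole distribution
over noise histories and show that the characterization is complete.

Section~\ref{sec.model} defines the model. The exact identities are
proved in Sec.~\ref{sec.dyn} and their converse in Sec.~\ref{sec.conv}.
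They are then used to evaluate the variance perturbatively at arbitrary
$\tau_{\rm n}$, for $\Delta=0$ in Sec.~\ref{sec.zero} and for $\Delta>0$
in Sec.~\ref{sec.gap}. Section~\ref{sec.conc} concludes. Two estimates
are derived in the appendix.

\section{Model}
\label{sec.model}

As in Ref.~\cite{PSch}, a spin $\frac12$ has the Hamiltonian
$\hat H=-{\bf B}\cdot\hat{\bf S}$ with
${\bf B}=(-2\Delta+\eta_x,\ \eta_y,\ \nu t+\eta_z)$, where $\nu>0$ and
$\av{\eta_x}=\av{\eta_y}=0$. We put
\[
V=\Delta-\tfrac12(\eta_x-i\eta_y),\qquad
\phi(t)=\tfrac12\nu t^2+\int_0^t\eta_z\,dt',
\]
and write the state as $e^{i\phi/2}(u,iw)$. The Schr\"odinger equation is
the case $z=0$ of
\begin{equation}
\dot u=Vw,\qquad \dot w=-V^*u-i(\dot\phi-\nu z)w .
\label{eom}
\end{equation}
The parameter $z$ moves the crossing to the time $z$.

Let $a_{t_1,t_2}(z)$ be the value $u(t_2)$ for $u(t_1)=1$, $w(t_1)=0$,
and let $a_T=a_{-T,T}$. The survival amplitude is
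\begin{equation}
a=\lim_{T\to\infty}a_T(0).
\label{def.a}
\end{equation}
The interval is symmetric so that the logarithmic phases from its two
ends cancel.

We call the noise \emph{admissible} if it is a measurable, stationary,
ergodic process with
\begin{equation}
\av{|V|^3}<\infty,\qquad \av{|\eta_z|}<\infty,\qquad
\av{|V(t)-V(0)|^2}=O(|t|^\kappa)
\label{adm}
\end{equation}
for some $\kappa>0$. Its components may be anisotropic and mutually
correlated. Examples are Ornstein-Uhlenbeck noise, telegraph noise, and a
smooth periodic drive with a uniformly distributed phase. The exact
results involve only one parameter,
\begin{equation}
\Lambda=\frac{2\pi}{\nu}\av{|V|^2}=2\pi\gamma^2+\frac\Theta2 ,
\qquad a_0\equiv e^{-\Lambda/2}.
\end{equation}

In derivations we set $\nu=1$. We write $f\circ\theta_x$ for a quantity
$f$ evaluated with the shifted history $\bm\eta(t+x)$. It has the same
distribution as $f$. Equation~(\ref{eom}) gives
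\begin{equation}
a_{t_1,t_2}(z)\circ\theta_x=a_{t_1+x,t_2+x}(z+x).
\label{shift}
\end{equation}

\section{Dynamics at arbitrary correlation time}
\label{sec.dyn}

We state the result first and derive it in the next two subsections.

\medskip\noindent\textbf{Theorem 1.} \textit{For admissible noise the
limit (\ref{def.a}) exists in probability, and
\begin{equation}
\av{\Phi(a)}\ge\Phi(a_0)
\label{jensen}
\end{equation}
for every function $\Phi$ that is continuous on the closed unit disc and
subharmonic inside it. In particular,
\begin{eqnarray}
\av{a^n}&=&e^{-n\Lambda/2},\qquad n=1,2,\dots,\label{moments}\\
\av{\ln P}&\ge&-\Lambda .\label{log}
\end{eqnarray}
For $n$ noninteracting spins with sweep rates $\nu_j>0$, in jointly
stationary admissible fields with arbitrary mutual correlations,}
\begin{equation}
\av{a^{(1)}\cdots a^{(n)}}=e^{-(\Lambda_1+\dots+\Lambda_n)/2}.
\label{multi}
\end{equation}

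\subsection{Complex crossing time}

Let $z=x+iy$ with $y\ge0$. The amplitude $a_{t_1,t_2}(z)$ is entire in
$z$. Since $d(|u|^2+|w|^2)/dt=-2y|w|^2$, we have $|u|,|w|\le1$. Define
\[
l(t)=\int_t^{t_2}V(t')\,e^{iz(t'-t)-i\phi(t')+i\phi(t)}\,dt',
\]
and
\[
I_{t_1,t_2}=\int_{t_1}^{t_2}V^*l\,dt,\qquad
E_{t_1,t_2}=\int_{t_1}^{t_2}|V||l|^2\,dt .
\]
From $\dot l=-V+i(\dot\phi-z)l$ and $l(t_2)=0$ it follows that
\begin{equation}
\re\int_t^{t_2}V^*l\,dt'=\tfrac12|l(t)|^2+y\int_t^{t_2}|l|^2dt'\ge0 .
\label{positive}
\end{equation}
The combination $c=u+lw$ satisfies
\[
\dot c=-V^*l\,c+V^*l^2w,\qquad c(t_1)=1,\qquad c(t_2)=a_{t_1,t_2}.
\]
We integrate this equation, treating the last term as a source. By
Eq.~(\ref{positive}) the integrating factor has modulus at most one.
Hence, for each noise history,
\begin{equation}
\left|a_{t_1,t_2}(z)-e^{-I_{t_1,t_2}(z)}\right|\le E_{t_1,t_2}(z).
\label{key}
\end{equation}

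The appendix proves two properties of $E$ and $I$ at $z=iy$, $y>0$. Here
and below, $T'\ge T$ may depend on $T$ in any way.

(i) As $T\to\infty$,
\[
\limsup\av{E_{-T,T}}\le2\pi\av{|V|^3}/y,\qquad
\av{E_{-T',-T}+E_{T,T'}}\to0 .
\]

(ii) As $T\to\infty$, $I_{-T,T}$ converges in probability to a limit
$I(y)$, and $I_{-T',-T}+I_{T,T'}\to0$ in probability. Moreover,
$I(y)\to\Lambda/2$ almost surely as $y\to\infty$.

Together with Eq.~(\ref{key}), these show that the amplitude ceases to
fluctuate far from the real axis:
\begin{equation}
\lim_{y\to\infty}\limsup_{T\to\infty}\av{|a_T(iy)-a_0|}=0 .
\label{far}
\end{equation}

\subsection{Return to the real axis}

First we show that a time interval of fixed length far from the crossing
has no effect. By Eq.~(\ref{shift}), $a_{t,t+\tau}(x)$ is distributed as
$a_{0,\tau}(x-t)$. For the latter, $l$ tends to zero boundedly as
$|t|\to\infty$, by the Riemann-Lebesgue lemma. Equation~(\ref{key}) then
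gives $a_{t,t+\tau}(x)\to1$ in probability. The evolution is unitary for
real $x$, so its off-diagonal elements tend to zero as well.

We may therefore move distant end points by a fixed amount. By
Eq.~(\ref{shift}), the function $f_T=a_T$ satisfies
\begin{equation}
f_T(x)-f_T(0)\circ\theta_x\to0
\quad\text{in probability, for every real }x .
\label{stat}
\end{equation}
The same holds for $a_{T,T'}$, for $a_{-T',-T}$, and for products of such
functions.

Now let $f_T$ be any uniformly bounded family of random functions,
analytic for $y>0$ and continuous for $y\ge0$, that obeys
Eq.~(\ref{stat}). Then $\av{f_T(x)}-\av{f_T(0)}\to0$ for each $x$.
Averaging the Poisson formula
\[
f_T(iy)=\frac1\pi\int\frac{y\,f_T(x)}{x^2+y^2}\,dx
\]
and using dominated convergence, we obtain
\begin{equation}
\av{f_T(iy)}-\av{f_T(0)}\to0\qquad(T\to\infty).
\label{transfer}
\end{equation}

To prove that $a$ exists, take $f_T=a_{T,T'}\,a_{-T',-T}$. By
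Eq.~(\ref{key}) and properties (i) and (ii), $f_T(i)\to1$ in probability.
Thus $\av{f_T(0)}\to1$, and since $|f_T|\le1$, $f_T(0)\to1$ in
probability. The unitary evolution matrices of the two outer intervals
therefore become diagonal, and the product of their first entries tends
to one. It follows that $a_{T'}(0)-a_T(0)\to0$ in probability, which is
the Cauchy criterion.

To prove Eq.~(\ref{jensen}), note that $\Phi(a_T(z))$ is bounded and
subharmonic, and so lies below the Poisson integral of its boundary
values. By Eq.~(\ref{stat}), $\av{\Phi(a_T(x))}\to\av{\Phi(a)}$ for every
$x$. Hence
\[
\limsup_{T\to\infty}\av{\Phi(a_T(iy))}\le\av{\Phi(a)}.
\]
The left side tends to $\Phi(a_0)$ as $y\to\infty$, by Eq.~(\ref{far}).

Taking for $\Phi$ the real and imaginary parts of $\pm a^n$ gives
Eq.~(\ref{moments}). Taking $\Phi=\max(\ln|a|,-M)$ and letting
$M\to\infty$ gives Eq.~(\ref{log}). Equation~(\ref{multi}) follows from
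Eqs.~(\ref{far}) and (\ref{transfer}) for $f_T=\prod_j a_T^{(j)}$. This
completes the proof of Theorem~1.

\subsection{Consequences for correlations}

The element of the rotation matrix that propagates the transverse
component $\tilde g_+$ of the Bloch vector is $a^{*2}$ \cite{PSch}. In
the notation of that work, Eq.~(\ref{moments}) gives for the full sweep
\begin{equation}
G_{+,+}=e^{-\Lambda},\qquad G_{++,++}=e^{-2\Lambda},
\end{equation}
and likewise in every higher order. The coherence factor found there for
fast Gaussian noise is thus exact for all admissible noise.

Write $\delta a=a-a_0$. Equation~(\ref{moments}) is equivalent to
$\av{(\delta a)^n}=0$ for all $n\ge1$. Since
$P=a_0^2+2a_0\re\delta a+|\delta a|^2$, the case $n=1$ gives
\begin{equation}
\av P=e^{-\Lambda}+\av{|\delta a|^2}.
\label{mean}
\end{equation}
In particular, purely longitudinal noise never lowers $\av P$ below the
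LZ value. The case $n=2$ gives
$\av{(\re\delta a)^2}=\av{|\delta a|^2}/2$. The triangle inequality for
standard deviations then relates the fluctuations to the mean:
\begin{equation}
\left|\sqrt{\Var P}-\sqrt{2e^{-\Lambda}(\av P-e^{-\Lambda})}\right|
\le\av{|\delta a|^4}^{1/2}.
\label{fluct}
\end{equation}

The higher moments control the gap in Eq.~(\ref{log}). For $N\ge2$ there
is a constant $C_N$ such that, for all complex $\zeta$,
\[
2\ln|1+\zeta|+2\,\re\sum_{k=1}^{N-1}\frac{(-\zeta)^k}{k}\le C_N|\zeta|^N .
\]
This follows from Taylor's theorem for $|\zeta|\le\frac12$ and from
$\ln|1+\zeta|\le|\zeta|$ otherwise. For $\zeta=\delta a/a_0$ the sum has
zero average, so
\begin{equation}
0\le\av{\ln P}+\Lambda\le C_N\av{|\delta a/a_0|^N}
\qquad\text{for every }N\ge2 .
\label{sumrule}
\end{equation}
The sum rule $\av{\ln P}=-\Lambda$ therefore holds to every order of an
expansion in the noise amplitude.

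\section{Attainable distributions}
\label{sec.conv}

We now show that Theorem~1 contains everything that can be inferred about
the distribution of $a$ from $\Lambda$. Fix $\Lambda>0$. We call a
distribution \emph{attainable} if it is a weak limit of distributions
produced by admissible fields with this $\Lambda$.

\medskip\noindent\textbf{Theorem 2.} \textit{A distribution of $P$ on
$[0,1]$ is attainable if and only if it satisfies Eq.~(\ref{log}). A
distribution of $a$ on the closed unit disc is attainable if and only if
it satisfies Eq.~(\ref{jensen}).}
\medskip

Both conditions survive weak limits, the first because the logarithm is
upper semicontinuous and bounded above. They are therefore necessary. We
prove sufficiency by constructing the noise.

\subsection{Distribution of the probability}

Take $\eta_z=0$ and $V(t)=v(\Omega t+\alpha)$. Here $v$ is smooth,
positive and $2\pi$-periodic, $\alpha$ is a uniformly distributed phase,
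and $0<\Omega\le1$. This field is admissible. We claim that
\begin{equation}
P\to e^{-2\pi v(\alpha)^2}\quad\text{in probability as }\Omega\to0 .
\label{slow}
\end{equation}
For $z=0$ and $t\ge T_0\ge1$, two integrations by parts give
$|l(t)|\le C/t$, uniformly in $\Omega$, $\alpha$ and $t_2$.
Equations~(\ref{positive}) and (\ref{key}) yield
$|a_{T_0,T}|\ge1-C'/T_0$. The substitution $t\to-t$ gives the same bound
on $[-T,-T_0]$. By unitarity, $|a|=|a_{T_0}(0)|+O(T_0^{-1/2})$ uniformly
in $\Omega$. On $[-T_0,T_0]$ the coupling tends to the constant
$v(\alpha)$ as $\Omega\to0$. Letting $T_0\to\infty$ afterwards and using
the LZ formula proves Eq.~(\ref{slow}).

A distribution obeying Eq.~(\ref{log}) is that of $e^{-\lambda(\alpha)}$
for some function $\lambda\ge0$ with mean at most $\Lambda$. Approximate
$\lambda$ in $L^1$ by smooth positive functions with mean at most
$\Lambda$. Add to each a smooth nonnegative peak of shrinking width that
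raises the mean to $\Lambda$. The resulting functions converge to
$\lambda$ in measure. Using them as $2\pi v^2$ in Eq.~(\ref{slow}) proves
the first statement.

\subsection{Distribution of the amplitude}

We use the theorem of Bu and Schachermayer \cite{BS}, see also
Theorem~2.1 of Ref.~\cite{Poletsky}, for the open unit disc $\mathbb D$.
Let a probability measure $\mu$ have compact support in $\mathbb D$ and
satisfy $\int\Phi\,d\mu\ge\Phi(a_0)$ for all subharmonic $\Phi$. Then
$\mu$ is a weak limit of the distributions of $f(e^{i\alpha})$ for
analytic maps $f:\mathbb D\to\mathbb D$ with $f(0)=a_0$.

A measure obeying Eq.~(\ref{jensen}) meets these hypotheses after an
arbitrarily small linear contraction toward $a_0$, because subharmonic
functions are locally decreasing limits of smooth ones. It is thus enough
to attain the distribution of $f(e^{i\alpha})$. Replacing $f(\zeta)$ by
$f(\rho\zeta)$ with $\rho\uparrow1$, we may assume that $f$ is analytic
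on the closed disc. Its set $Z$ of zeros in $\mathbb D$ is then finite.

Next we remove the zeros. Let $\Pi:\mathbb D\to\mathbb D\setminus Z$ be a
universal covering map with $\Pi(0)=0$. Its radial limits lie on the unit
circle or in $Z$. The second possibility has measure zero, since a
nonconstant bounded analytic function takes a given boundary value only
on a null set. Thus $|\Pi(e^{i\alpha})|=1$ almost everywhere. Also
$\av{\Pi(e^{i\alpha})^n}=\Pi(0)^n=0$, so $\Pi(e^{i\alpha})$ is uniform on
the circle. Consequently $f\circ\Pi$ has no zeros and has the same
boundary distribution as $f$.

After one more dilation, it remains to attain the distribution of
$g(e^{i\alpha})$, where $g$ is analytic on the closed disc, $0<|g|<1$
there, and $g(0)=a_0$. Choose
\[
\pi v(\alpha)^2=-\ln|g(e^{i\alpha})| .
\]
Since $\ln|g|$ is harmonic, $2\pi\av{v^2}=\Lambda$. The function
\[
f_T(z)=a_T(z)/g(e^{i(\Omega z+\alpha)})
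\]
is bounded and analytic for $y\ge0$ and obeys Eq.~(\ref{stat}).
Equations~(\ref{far}) and (\ref{transfer}) give
$\av{a/g(e^{i\alpha})}=1$. Using Eq.~(\ref{slow}), we conclude that
\[
\av{|a/g-1|^2}=\av{|a/g|^2}-1\to0\qquad(\Omega\to0).
\]
This completes the proof of Theorem~2.

\subsection{Range of the variance}

The function $k(Q)=-Q^{-1}\ln(1-Q)=\sum_{n\ge0}Q^n/(n+1)$ is increasing
and convex. Let $\bar Q=\av Q>0$. Equation~(\ref{log}) and Jensen's
inequality with the weight $Q/\bar Q$ give
\[
\Lambda\ge\av{Qk(Q)}\ge\bar Q\,k\big(\av{Q^2}/\bar Q\big)
\ge\bar Qk(\bar Q).
\]
Defining $r$ by $k(r)=\Lambda/\bar Q$, we find
\begin{equation}
\bar Q\le1-e^{-\Lambda},\qquad 0\le\Var P\le\bar Q\,(r-\bar Q).
\label{region}
\end{equation}
Every point of this region is attainable. Indeed, for
$\bar Q\le r'\le r$, let $Q=r'$ with probability $\bar Q/r'$ and $Q=0$
otherwise. Then $\Var P=\bar Q(r'-\bar Q)$ and
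$\av{\ln P}=-\bar Qk(r')\ge-\Lambda$, so Theorem~2 applies.

Equation~(\ref{region}) is therefore the optimal replacement for
Eq.~(\ref{fast}) when only $\Lambda$ is known.

\section{Transitions caused by Gaussian noise alone}
\label{sec.zero}

This section and the next determine how the variance depends on the noise
spectrum. They use ordinary perturbation theory: the Dyson series is
averaged term by term. The coefficients are exact in $\tau_{\rm n}$, but
we do not bound the remainders.

Let $\Delta=0$ and $\eta_z=0$. Let $\eta_x$ and $\eta_y$ be independent
Gaussian fields with equal variance and the same normalized correlator
$C(\tau)$, $C(0)=1$. Then $\Lambda=\Theta/2$ and $\av{V(t)V(t')}=0$. With
$q(t)=V(t)e^{-it^2/2}$, iteration of Eq.~(\ref{eom}) gives
$Q=|\beta-\beta_3[q]+\dots|^2$, where
\[
\beta=\int q\,dt,\qquad
\beta_3[q]=\int_{t_1<t_2<t_3}q(t_1)q^*(t_2)q(t_3)\,dt_1dt_2dt_3 .
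\]
The logarithmic phase contained in $\beta_3$ drops out of the real parts
used below.

The Born amplitude $\beta$ is a complex Gaussian variable with
$\av{|\beta|^{2n}}=n!\Lambda^n$. The sum rule (\ref{sumrule}) reads
\begin{equation}
\av Q+\tfrac12\av{Q^2}+\tfrac13\av{Q^3}+\dots=\Lambda .
\label{series}
\end{equation}
At order $\Lambda^2$ it gives $2\,\re\av{\beta^*\beta_3}=\Lambda^2$.
Wick's theorem gives
\[
\av{|\beta|^2\beta^*\beta_3}=2\Lambda\av{\beta^*\beta_3}
+2\Lambda^3\beta_3[m],\qquad m(t)=\av{q(t)\beta^*}/\Lambda .
\]
Since $Q^2=|\beta|^4-4|\beta|^2\re(\beta^*\beta_3)+\dots$, we obtain
\begin{equation}
\av{Q^2}=2\Lambda^2-4\Lambda^3-8\Lambda^3\re\beta_3[m]+O(\Lambda^4).
\label{Q2}
\end{equation}

Restoring $\nu$, we have $m$ explicitly and use it to define a plane
curve:
\begin{equation}
m(t)=\frac{\nu}{2\pi}\int C(\tau)\,e^{-i\nu(t\tau-\tau^2/2)}d\tau,
\qquad
X(t)+iY(t)=-\frac12+\int_{-\infty}^tm\,dt' .
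\end{equation}
This is a Cornu spiral smoothed by the noise spectrum. It runs from
$-\frac12$ to $\frac12$, because $\int m\,dt=C(0)=1$. Performing the
integrals over $t_1$ and $t_3$ and integrating by parts, we get
\begin{equation}
\re\beta_3[m]=\re\int\left[\tfrac14-(X+iY)^2\right](dX-i\,dY)
=\tfrac16+2J,\qquad J\equiv\int Y^2dX .
\end{equation}
Equations~(\ref{series}) and (\ref{Q2}), with
$\av{Q^3}=6\Lambda^3+O(\Lambda^4)$, now yield through third order
\[
\av Q=\Lambda-\Lambda^2+(\tfrac23+8J)\Lambda^3,\qquad
\Var P=\Lambda^2-(\tfrac{10}3+16J)\Lambda^3 .
\]
In terms of the fast-noise expressions, this is
\begin{subequations}
\label{third}
\begin{eqnarray}
\av Q&=&\tfrac12(1-e^{-\Theta})+J\Theta^3+O(\Theta^4),\\
\Var P&=&\tfrac1{12}(1-3e^{-2\Theta}+2e^{-3\Theta})-2J\Theta^3+O(\Theta^4).
\end{eqnarray}
\end{subequations}
Thus Eq.~(\ref{fast}) with $p=1$ is correct through order $\Theta^2$ for
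every correlation time. At the next order the single number $J$ describes
the entire crossover from fast to slow noise.

For $\nu\tau_{\rm n}^2\ll1$, let $s(\omega)$ be the spectrum normalized
to unit integral. Expanding $e^{i\nu\tau^2/2}$ gives
$dX\simeq s\,d\omega$ and $Y\simeq-\nu s'/2$ at $\omega=\nu t$. Hence
\begin{equation}
J\simeq\frac{\nu^2}4\int s\,s'^2\,d\omega ,
\end{equation}
which equals $5\nu^2\tau_{\rm n}^4/(128\pi^2)$ for
$C=e^{-|\tau|/\tau_{\rm n}}$. For $C\to1$, the function $m$ has the form
of $q$ for a constant coupling. Expansion of the LZ formula then gives
$\re\beta_3[m]=\frac14$, or $J=\frac1{24}$. This agrees with the static
average $\av Q=\Lambda/(1+\Lambda)$ \cite{Kenmoe}.

\section{LZ system with weak noise}
\label{sec.gap}

For $\Delta>0$ the spectrum enters already at lowest order. Let the noise
components have zero mean, be mutually uncorrelated, and have spectra
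$S_j(\omega)=\int e^{i\omega t}\av{\eta_j(t)\eta_j(0)}dt$. By
Eqs.~(\ref{mean}) and (\ref{fluct}), the linear response $\delta a$
determines both the mean and the variance to second order in the noise.

Let $(u,w)$ solve Eq.~(\ref{eom}) without noise, and let $(u_b,w_b)$
solve the adjoint system
\[
\dot u_b=\gamma w_b,\qquad \dot w_b=-\gamma u_b+itw_b
\]
with final value $(1,0)$. Then $u_bu+w_bw=\sqrt p$ and
\[
\delta a=-\int\left(\tfrac12\eta_xA_x-\tfrac i2\eta_yA_y
+i\eta_zA_z\right)dt ,
\]
where $A_x=u_bw-w_bu$, $A_y=u_bw+w_bu$ and $A_z=w_bw$. These functions
obey
\[
\dot A_x=-itA_y,\qquad \dot A_y=-itA_x+4\gamma A_z-2\gamma\sqrt p,\qquad
\dot A_z=-\gamma A_y .
\]
For the transforms $\tilde A_j=\int A_je^{i\omega t}dt$ we find
\begin{equation}
\partial_\omega\tilde A_y=i\omega\tilde A_x,\qquad
\partial_\omega\tilde A_x=i\omega\tilde A_y+4\gamma\tilde A_z
-4\pi\gamma\sqrt p\,\delta(\omega),\qquad
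\tilde A_z=-\frac{i\gamma}{\omega}\tilde A_y .
\label{fourier}
\end{equation}
There is no $\delta$ function in $\tilde A_z$, because $A_z=O(1/t)$. In
the variable $\xi=\omega^2/2$, for $\omega\ne0$, these equations reduce
to the Coulomb wave equation
\[
\partial_\xi^2\tilde A_y+(1-2\gamma^2/\xi)\tilde A_y=0 .
\]

Up to logarithmic phases, the only nondecaying terms of $A_{x,y}$ are
$e^{-it^2/2}$ for $t\to\infty$ and $e^{it^2/2}$ for $t\to-\infty$. They
produce stationary points only for $\omega>0$, so the transforms tend to
zero as $\omega\to-\infty$. No nonzero Coulomb wave does this. The
transforms therefore vanish for all $\omega<0$, and Eq.~(\ref{fourier})
gives $\tilde A_y(0^+)=0$ and $\tilde A_x(0^+)=-4\pi\gamma\sqrt p$.

These conditions select the regular Coulomb function
$F(\xi)=F_0(\gamma^2,\xi)$. It has unit amplitude at infinity and
$F'(0)^2=2\pi\gamma^2/(e^{2\pi\gamma^2}-1)$ \cite{AS}. For $\omega>0$,
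\[
\tilde A_x=-\sqrt{8\pi(1-p)}\,F',\qquad
\tilde A_y=-i\sqrt{8\pi(1-p)}\,F .
\]
Consequently $\av{|\delta a|^2}=(1-p)K$, where, with $\nu$ restored,
\begin{equation}
K=\frac1\nu\int_0^\infty\left[S_xF'^2
+\Big(S_y+\frac{4\Delta^2}{\omega^2}S_z\Big)F^2
\right]_{\xi=\omega^2/2\nu}d\omega .
\end{equation}
To second order in the noise, for all $\gamma>0$ and all $\tau_{\rm n}$,
\begin{equation}
\av P=p-\tfrac12p\,\Theta+(1-p)K,\qquad \Var P=2p(1-p)K .
\label{weak}
\end{equation}

For fast noise, $F^2$ and $F'^2$ average to $\frac12$ and
$K\to\Theta/2$. This gives $\Var P=p(1-p)\Theta$, the leading term of
Eq.~(\ref{fast}). For slow noise only $F'(0)$ contributes, and
$\Var P=4\pi^2\gamma^2p^2\av{\eta_x^2}/\nu$, as follows also by
differentiating the LZ formula. For $\gamma\gg1$, the turning point of
$F$ at $\omega=2\Delta$ is the absorption threshold that was treated
semiclassically in Ref.~\cite{Malla}.

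\section{Conclusions}
\label{sec.conc}

We have obtained exact statistics of a noisy LZ transition without the
assumptions of fast and Gaussian noise. All moments $\av{a^n}$ depend
only on the mean square coupling and the sweep rate. The attainable
distributions of the amplitude are precisely those obeying
Eq.~(\ref{jensen}). For the probability, the only restriction is
$\av{\ln P}\ge-\Lambda$, and it fixes the exact range (\ref{region}) of
the mean and variance.

This completeness refers to all admissible fields with a given $\Lambda$.
A narrower class, such as Gaussian noise at fixed $\gamma$, may obey
further restrictions. For a specified spectrum, the perturbative formulas
(\ref{third}) and (\ref{weak}) give the leading departure from the
fast-noise variance at any correlation time. We have not found a closed
form for that variance when the noise is both strong and of finite
correlation time.

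\appendix
\section{Details for the estimates}

Throughout, $z=iy$ with $y>0$, and $\|f\|_n=\av{|f|^n}^{1/n}$.

\subsection{The remainder $E$}

Let $l_\infty$ be the function $l$ with $t_2=\infty$. Then
\[
l_\infty(t)=L(t)\circ\theta_t,\qquad
L(t)=\int_0^\infty V(\tau)\,e^{-y\tau-i\phi(\tau)}e^{-it\tau}d\tau .
\]
The Riemann-Lebesgue lemma and dominated convergence give
$\|l_\infty(t)\|_3\to0$ as $|t|\to\infty$. Put
$h(t)=\av{|V(t)||l_\infty(t)|^2}=\av{|V(0)||L(t)|^2}$. Plancherel's
theorem for each history, followed by H\"older's inequality, gives
\[
\int h\,dt=2\pi\int_0^\infty e^{-2y\tau}\av{|V(0)||V(\tau)|^2}\,d\tau
\le\frac{\pi}{y}\av{|V|^3}.
\]
For a finite upper limit,
\begin{equation}
|l(t)-l_\infty(t)|=e^{-y(t_2-t)}|l_\infty(t_2)| .
\label{edge}
\end{equation}
Therefore
\[
\av{E_{t_1,t_2}}\le2\int_{t_1}^{t_2}h\,dt
+\frac1y\|V\|_3\|l_\infty(t_2)\|_3^2 ,
\]
which proves property (i).

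\subsection{The exponent $I$}

The covariance of $W(t)=V(t)\exp(-i\int_0^t\eta_z\,dt')$ depends only on
the time difference. We can thus write
$\av{W(t)W^*(t')}=\int e^{-i\omega(t-t')}\sigma(d\omega)$, with a
positive measure $\sigma$ of mass $\av{|V|^2}$. Equation~(\ref{adm}),
H\"older's inequality and $|e^{ix}-1|^6\le32|x|$ give
\[
2\int(1-\cos\omega t)\,\sigma(d\omega)=\av{|W(t)-W(0)|^2}
=O(|t|^\epsilon),\qquad \epsilon=\min(\kappa,\tfrac13).
\]
Averaging over $0<t<2/D$ shows that $\sigma(|\omega|>D)=O(D^{-\epsilon})$.

Define the Born amplitude
$\beta_T(x)=\int_{-T}^TW(t)\,e^{ixt-it^2/2}dt$. Parseval's formula gives
\begin{equation}
I_{-T,T}=\frac1{2\pi}\int\frac{|\beta_T(x)|^2}{y+ix}\,dx .
\label{parseval}
\end{equation}
We use the Fresnel estimate
\[
\int_{-T}^Te^{ikt-it^2/2}dt=\sqrt{2\pi/i}\;e^{ik^2/2}\,1_{|k|<T}
+O\Big(\frac1{1+\big||k|-T\big|}\Big).
\]
Fresnel integrals over arbitrary intervals are uniformly bounded. Hence
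$\beta_T(x)$ has a mean square limit $\beta(x)$, which is unchanged by a
fixed shift of the end points. It follows that
$N(x)=|\beta(x)|^2$ equals $N(0)\circ\theta_x$ and has mean
$2\pi\av{|V|^2}=\Lambda$.

Put $D=\big||x|-T\big|$ and $k=x-\omega$. Treating $|\omega|\le D/2$ with
the Fresnel estimate and $|\omega|>D/2$ with the bound on $\sigma$, we
get
\[
\|\beta_T(x)-1_{|x|<T}\,\beta(x)\|_2\le{\rm const}\,(1+D)^{-\epsilon/2}.
\]
By the Schwarz inequality, Eq.~(\ref{parseval}) then differs in mean
absolute value by $O(T^{-\epsilon/2}\ln T)$ from
\begin{equation}
\frac1{2\pi}\int_{-T}^T\frac{y\,N(x)}{x^2+y^2}\,dx
-\frac i{2\pi}\int_0^T\frac{x\,[N(x)-N(-x)]}{x^2+y^2}\,dx .
\label{split}
\end{equation}

As $T\to\infty$, the first term converges to half the Poisson average of
$N$. By Birkhoff's ergodic theorem, this tends to $\Lambda/2$ almost
surely as $y\to\infty$.

For the second term we use Cotlar's theorem on the ergodic Hilbert
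transform \cite{Cotlar}. For a measurable stationary process $N$ with
$\av{|N|}<\infty$, it states that
\[
H(T)=\int_1^T\frac{N(x)-N(-x)}{x}\,dx
\]
converges almost surely as $T\to\infty$. Let $b_y(x)=x^2/(x^2+y^2)$.
Integration by parts shows that the part $x>1$ of the second integral in
Eq.~(\ref{split}) converges to
\[
b_y(1)H(\infty)+\int_1^\infty[H(\infty)-H(x)]\,db_y(x).
\]
This tends to zero as $y\to\infty$, because the unit measure $db_y$ moves
to infinity. The part $x<1$ is $O(y^{-2})$. Thus $I_{-T,T}\to I(y)$ in
probability, and $I(y)\to\Lambda/2$.

Finally, by Eq.~(\ref{edge}), $I_{t_1,t_2}$ differs from the additive
quantity $\int_{t_1}^{t_2}V^*l_\infty\,dt$ by at most
$\|V\|_2\|l_\infty(t_2)\|_2/y$ in mean absolute value. Hence
\[
I_{-T',-T}+I_{T,T'}=I_{-T',T'}-I_{-T,T}+o(1)\to0
\]
in probability. This proves property (ii).

\end{document}
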